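\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{One lemma suffices for the non-singularity of random symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q_n$ be a uniformly random symmetric $n\times n$ matrix with entries in
$\{0,1\}$. Costello, Tao and Vu showed that $Q_n$ is singular with probability
$O(n^{-1/8+\delta})$ for every fixed $\delta>0$. We give a self-contained proof,
about a page long, of the stronger bound $O(n^{-1/2}\log n)$. As in an earlier
short proof by Ferber, we count kernel vectors modulo a prime. The combinatorial
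core of that proof is replaced by one application of the inequality of
arithmetic and geometric means.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q_n=(q_{ij})$ be drawn uniformly from the symmetric $n\times n$ matrices
with entries in $\{0,1\}$, so that the $q_{ij}$ with $i\le j$ are independent
fair bits. Without the symmetry constraint, such a matrix is non-singular with
probability tending to one, by a theorem of Koml\'os \cite{Kom}. Weiss asked
whether the same is true of $Q_n$. Costello, Tao and Vu \cite{CTV} showed that it
is, and bounded the probability of singularity by $O(n^{-1/8+\delta})$ for every
fixed $\delta>0$. They follow the rank as the matrix grows, and control the
critical step by a quadratic Littlewood--Offord inequality, proved by decoupling.

Far better bounds are now known, usually stated for entries $\pm1$. After work of
Nguyen \cite{Ngu}, Vershynin \cite{Ver} and others, an exponential bound was
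proved by Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}. Liang, Yu and
Yu \cite{LYY} have extended it to very general entries, and the preprint
\cite{OAI} announces the sharp exponential rate for signs. Our concern is a
different one.

\begin{question}\label{q:simple}
How little is needed to prove the theorem of Costello, Tao and Vu?
\end{question}

The simplest earlier proof we know is due to Ferber \cite{Fer}, who builds on
ideas from \cite{FJLS,Hua} and obtains $O(n^{-1/2}\log^C n)$ for entries $\pm1$,
with an unspecified constant $C$. He reduces the matrix modulo a prime $p$ and
bounds the expected size of the kernel by Fourier inversion. Most of his work
goes into showing that, for a given vector $x$ and each non-zero frequency $y$,
many of the quantities $x_iy_j+x_jy_i$ are non-zero. This takes two counting
propositions and a case analysis, with an auxiliary triangle-free graph and
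Mantel's theorem. The resulting bounds are then summed over $y$ according to the
size of its support. Nearly constant vectors $x$ are handled by a separate
exposure argument.

We keep Ferber's first moment and Fourier framework and show that all of these
further steps can be dropped. A single inequality (Lemma \ref{lem:main}) covers
every non-zero $x$, and its proof has no cases. It gives the following.

\begin{theorem}\label{thm:main}
We have
\[
 \PP(Q_n\text{ is singular})\le(8+o(1))\frac{\log n}{\sqrt n}.
\]
In particular, this probability is $O(n^{-1/8+\delta})$ for every $\delta>0$.
\end{theorem}

\begin{remark}
Separating a product of characteristic functions by H\"older's inequality, or by
the inequality of means, is a standard device in the tradition of Hal\'asz
\cite{Hal}. The closest use we know is by Ferber, Jain and Zhao \cite{FJZ}, who
apply it to a sum of random vectors split into disjoint blocks of large rank. The
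weight $1/2$ for sets that overlap in pairs is also familiar, for instance from
Finner's inequality \cite{Fin}. What we add is the observation that the rows of a
symmetric matrix can serve as the blocks, and that the average over frequencies
can then be computed exactly. None of the results cited in this paper is used in
the proofs.
\end{remark}

Section \ref{sec:approach} states the lemma and deduces Theorem \ref{thm:main}
from it, and Section \ref{sec:proof} proves the lemma. These two sections contain
the entire proof. Section \ref{sec:general} adapts it to other entries and to an
arbitrary diagonal, and Section \ref{sec:open} raises two questions.

\medskip
\noindent\textbf{Notation.} Asymptotic notation refers to $n\to\infty$, and $n$
is taken large throughout. Logarithms are natural. For a prime $p$, we write
$\F_p$ for the field with $p$ elements and put $\omega:=\exp(2\pi\sqrt{-1}/p)$.
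The \emph{weight} of a vector in $\F_p^n$ is the number of its non-zero
coordinates.

\section{The approach and the main lemma}\label{sec:approach}

If $Q_n$ is singular, then $\det Q_n\equiv0\pmod p$, so $Q_n$ has at least $p-1$
non-zero kernel vectors over $\F_p$. It is therefore enough to find a large prime
for which the expected number of such vectors is bounded. The next lemma
estimates the contribution of each vector in terms of its weight alone. For
$t\in\F_p$ and $s\ge1$, set
\[
 \psi(t):=\Bigl|\frac{1+\omega^t}{2}\Bigr|=\Bigl|\cos\frac{\pi t}{p}\Bigr|,
 \qquad
 \rho_s:=\frac1p\sum_{t\in\F_p}\psi(t)^{s/2}.
\]

\begin{lemma}\label{lem:main}
Let $p$ be a prime and let $x\in\F_p^n$ have weight $s\ge1$. Then, over $\F_p$,
\[
 \PP(Q_nx=0)\le\rho_s^{\,n}.
\]
\end{lemma}

We postpone the proof to the next section and first derive the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
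By Bertrand's postulate there is a prime $p$ with
\[
 \frac{\sqrt n}{8\log n}\le p\le\frac{\sqrt n}{4\log n}.
\]
Put $m:=p^2\log n$, so that $m\le n/(16\log n)$. Let $Z$ be the number of
non-zero $x\in\F_p^n$ with $Q_nx=0$. We bound $\EE Z$ by summing Lemma
\ref{lem:main} over $x$.

\emph{Weights $s\le m$.} The mean of $\psi(t)^2=(1+\cos(2\pi t/p))/2$ over $\F_p$
is $1/2$, so $\rho_s\le\rho_1\le2^{-1/4}$ by Jensen's inequality. A vector of
weight at most $m$ is a sum of $\lfloor m\rfloor$ multiples of coordinate
vectors, so there are at most $(np)^m\le n^{2m}\le e^{n/8}$ of them. Since $e<4$,
they contribute at most $e^{n/8}2^{-n/4}=o(1)$.

\emph{Weights $s>m$.} Recall that $\cos u\le e^{-u^2/2}$ for $0\le u\le\pi/2$.
For $t\ne0$ this gives $\psi(t)\le\cos(\pi/p)\le e^{-4/p^2}$, and so
$\psi(t)^{s/2}\le n^{-2}$. Hence $\rho_s\le p^{-1}+n^{-2}$, and these vectors
contribute at most
\[
 p^n(p^{-1}+n^{-2})^n\le e^{p/n}=1+o(1).
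\]

Thus $\EE Z\le1+o(1)$, and Markov's inequality yields
\[
 \PP(Q_n\text{ is singular})\le\PP(Z\ge p-1)\le\frac{1+o(1)}{p-1}
 \le(8+o(1))\frac{\log n}{\sqrt n}.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:main}}\label{sec:proof}

Let $y$ be uniform in $\F_p^n$ and independent of $Q_n$. By the symmetry of
$Q_n$, we have $y^TQ_nx=\sum_{i\le j}q_{ij}L_{ij}$, where
\[
 L_{ii}:=x_iy_i,\qquad L_{ij}=L_{ji}:=x_iy_j+x_jy_i\quad(i\ne j).
\]
For $v\in\F_p^n$, the mean of $\omega^{y^Tv}$ is $1$ if $v=0$ and is $0$
otherwise. Taking $v=Q_nx$ and averaging over the independent bits $q_{ij}$, we
get
\begin{equation}\label{eq:fourier}
 \PP(Q_nx=0)=\EE_y\prod_{i\le j}\frac{1+\omega^{L_{ij}}}{2}
 \le\EE_y\prod_{i\le j}\psi(L_{ij}).
\end{equation}
Let $S:=\{i:x_i\ne0\}$, and for $i\in S$ let $R_i:=\prod_{j=1}^n\psi(L_{ij})$ be
the product along row $i$. Each factor $\psi(L_{ij})$ lies in $[0,1]$ and occurs
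in at most two rows. This fact and the inequality of arithmetic and geometric
means give
\begin{equation}\label{eq:means}
 \prod_{i\le j}\psi(L_{ij})\le\prod_{i\in S}R_i^{1/2}
 \le\frac1s\sum_{i\in S}R_i^{s/2}.
\end{equation}
Fix $i\in S$. Since $x_i\ne0$, the map $y\mapsto(L_{i1},\dots,L_{in})$ is a
bijection of $\F_p^n$: the value of $L_{ii}$ determines $y_i$, and then $L_{ij}$
determines $y_j$. So $L_{i1},\dots,L_{in}$ are independent and uniform in $\F_p$,
and
\[
 \EE_yR_i^{s/2}=\rho_s^{\,n}.
\]
Averaging \eqref{eq:means} over $y$ and using \eqref{eq:fourier} proves the
lemma. \qed

\section{More general results}\label{sec:general}

The proof above used the randomness of the diagonal to complete each row to an
invertible system of linear forms. For odd $p$, one extra off-diagonal entry does
the same job.

\begin{theorem}\label{thm:general}
For each $0<\beta<1$ there is $c>0$ with the following property. Let
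$p\le c\sqrt n/\log n$ be an odd prime. Let $M=(\xi_{ij})$ be a random symmetric
$n\times n$ matrix over $\F_p$ whose entries $\xi_{ij}$, $i\le j$, are
independent, and suppose that $\PP(\xi_{ij}=r)\le\beta$ for all $i<j$ and
$r\in\F_p$. Then
\[
 \PP(\det M=0)\le\frac{1+o(1)}{p-1},
\]
where the $o(1)$ term depends only on $n$ and $\beta$.
\end{theorem}

\begin{proof}
Choose $c>0$ with $3c^2/(1-\beta)<\log(1/\beta)$, and put
\[
 \theta:=e^{-4(1-\beta)/p^2},\qquad m:=\frac{3p^2\log n}{2(1-\beta)}.
\]
As in Section \ref{sec:approach}, it suffices to show that
$\sum_{x\ne0}\PP(Mx=0)\le1+o(1)$.

For $x\ne0$, pick $k$ with $x_k\ne0$ and condition on everything except the
$\xi_{jk}=\xi_{kj}$ with $j\ne k$. The equation $(Mx)_j=0$ then prescribes
$\xi_{jk}$, so $\PP(Mx=0)\le\beta^{n-1}$. The vectors of weight at most $m$
therefore contribute at most $n^{2m}\beta^{n-1}=o(1)$, by the choice of $c$.

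Now let $x$ have weight $s>m$; in particular $s\ge3$. If $\xi$ is an off-diagonal
entry, $\xi'$ is an independent copy and $t\ne0$, then
\[
 |\EE\,\omega^{t\xi}|^2=\EE\cos\frac{2\pi t(\xi-\xi')}{p}
 \le1-2(1-\beta)\sin^2\frac\pi p\le1-\frac{8(1-\beta)}{p^2}\le\theta^2.
\]
Set $\phi(0):=1$ and $\phi(t):=\theta$ for $t\ne0$. With the notation of Section
\ref{sec:proof}, the computation \eqref{eq:fourier} gives
$\PP(Mx=0)\le\EE_y\prod_{i<j}\phi(L_{ij})$.

Arrange $S$ in a cycle. For $i\in S$, let $a,b$ be the two elements following
$i$, and define
\[
 R_i:=\phi(L_{ab})\prod_{j\ne i}\phi(L_{ij}).
\]
The $n$ linear forms in $y$ that appear here are linearly independent. Indeed, if
$L_{ij}=0$ for all $j\ne i$, then $y_j=-x_jy_i/x_i$ for these $j$, and so
$L_{ab}=-2x_ax_by_i/x_i$. As $p$ is odd, this vanishes only when $y=0$. Distinct
$i$ give distinct pairs $\{a,b\}$, so each pair of indices occurs in at most
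three of the $R_i$. Arguing as in \eqref{eq:means},
\[
 \PP(Mx=0)\le\frac1s\sum_{i\in S}\EE_yR_i^{s/3}
 \le(p^{-1}+\theta^{s/3})^n\le(p^{-1}+n^{-2})^n.
\]
These vectors contribute at most $e^{p/n}=1+o(1)$.
\end{proof}

Any fixed non-constant distribution on the integers satisfies the hypothesis for
all large $p$, with one value of $\beta$. So the bound $O(n^{-1/2}\log n)$ also
holds for symmetric sign matrices, and for the adjacency matrix of the random
graph $G(n,q)$ with $0<q<1$ fixed.

\section{Open questions}\label{sec:open}

Lemma \ref{lem:main} sees only the weight of $x$. Once $p\ge\sqrt n$, the product
$p\rho_n$ exceeds $1$ by at least a constant, and the lemma no longer gives a
bounded first moment. Much larger primes can be handled by longer arguments that
use the arithmetic structure of $x$; see \cite{FJSS}.

\begin{question}
Is there a comparably short proof that $Q_n$ is singular with probability
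$O(n^{-A})$ for every fixed $A$?
\end{question}

Besides their main theorem, Costello, Tao and Vu sketch an extension to
independent real entries whose atoms are bounded away from $1$. Theorem
\ref{thm:general} does not recover that extension, since it relies on reduction
modulo a small prime.

\begin{question}
Can the argument be adapted to real entries with no arithmetic assumption?
\end{question}

\end{document}
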